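# A direct proof of the Brunet–Derrida correction for Barak–Erdős graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $C(p)$ be the growth rate of the longest path in the Barak–Erdős graph. Mallein and Ramassamy proved that $C(p)=ep-(\pi^2e/2+o(1))\,p/(\log p)^2$ as $p\to0$, using the theory of branching random walks with selection. We give a short, self-contained proof on the graph itself. The upper bound is a union bound, and the lower bound is a supermartingale argument. We also obtain an explicit error term, and the upper bound has the conjectured third term. A final section gives short proofs of their other three theorems.

## 1. Results and background

For each pair $i<j$ of positive integers, draw an edge $i\to j$ independently with probability $p\in(0,1]$. The *level* $\ell_i$ of vertex $i$ is the number of edges in a longest path ending at $i$. Put $L_n=\max_{i\le n}\ell_i$. Then $L_n/n$ converges almost surely, and hence in mean, to a constant $C(p)$. This follows from Kingman's subadditive ergodic theorem [8], applied to the number of vertices in a longest path within $\{m+1,\dots,n\}$.

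Newman [12] proved that $C(p)\sim ep$ as $p\to0$. The best previous expansion I know of is due to Mallein and Ramassamy [10, Theorem 1.4]. With $\Lambda=\log(1/p)$, it reads

$$\frac{C(p)}p=e-\frac{\pi^2e}{2\Lambda^2}+o(\Lambda^{-2}).\tag{1}$$

We prove the following sharper statement.

**Theorem A.** *As $p\to0$,*

$$-7\pi^2e\,\frac{\log\Lambda}{\Lambda^3}-O(\Lambda^{-3})\ \le\ \frac{C(p)}p-e+\frac{\pi^2e}{2\Lambda^2}\ \le\ 3\pi^2e\,\frac{\log\Lambda}{\Lambda^3}+O(\Lambda^{-3}).$$

The term $3\pi^2e\log\Lambda/\Lambda^3$ is the one predicted in [10], in line with the physics of noisy fronts [3, 4]. Theorem A proves the upper half of that prediction. We do not prove the lower half.

### Earlier proofs

The proof of (1) in [10] passes from the graph to an infinite-bin model with geometric moves, and then to one with uniform moves. That model is coupled with a continuous-time branching random walk with selection, which is in turn compared with discrete-time ones. The correction term is then imported from Mallein's extension [9] of a theorem of Bérard and Gouéré [1]. These results rest on estimates for killed branching random walks, such as those of Gantert, Hu and Shi [7].

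The later survey [6] gives a variant through the Poisson-weighted infinite tree. It also relies on the speed theorem for branching random walks with selection.

### What is new

Our proof of Theorem A, in Sections 2–5, uses no coupling, no continuous-time embedding, no small-deviation estimate and no result on branching processes. Beyond the existence of $C(p)$, it needs only calculus, conditional expectation and Fatou's lemma.

Two observations make this possible.

- For the upper bound, we read a longest path *backwards* from a record of $\ell_n-cn$. A single induction then bounds the probability of a record.
- For the lower bound, we count the times after which the $M$-th highest level stays *forever* below a line of slope $c$. This removes the need for a time horizon or a restart construction.

Several ingredients have a history. The profile $e^{\theta y}\sin\omega y$ is that of Brunet and Derrida [3]. Bérard and Gouéré [2] used truncations of it as sub- and supersolutions for a killed branching random walk. Comparison with a straight line, and counting the points from which a path stays on one side of it, appear in Pemantle [13] and in [1]. The counting argument in Section 4 is a form of the classical ballot argument.

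The other three theorems of [10] concern the speed of the infinite-bin model, a series for that speed, and the analyticity of $C$. Section 6 proves them, independently of Sections 2–5.

## 2. A test function

Fix a real number $D\ge3$ and set

$$\omega=\frac\pi D,\qquad \theta=\omega\cot\omega,\qquad v=v(D)=e^{\theta}\,\frac{\sin\omega}{\omega}.$$

Then $0<\theta\le1$ and $0<v\le e$. As $D\to\infty$ we have $\theta=1-\omega^2/3+O(\omega^4)$ and $(\sin\omega)/\omega=1-\omega^2/6+O(\omega^4)$. Hence

$$v(D)=e-\frac{\pi^2e}{2D^2}+O(D^{-4}),\qquad e^{-\theta(D-3)}=O(e^{-D}).\tag{2}$$

**Lemma 1.** *There is a nondecreasing Lipschitz function $w:\mathbb R\to[0,1]$, vanishing on $(-\infty,0]$, such that:*

- *(a) $v\,w'(y)\le w(y+1)$ almost everywhere, with equality on $(0,D-2)$;*
- *(b) $w'\le3w$ almost everywhere on $[1/2,\infty)$;*
- *(c) $w(1)\ge e^{-D}$ and $w(1)/w(D-2)\le e^{-\theta(D-3)}$.*

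*Proof.* The number $z=\theta+\mathrm i\omega=(\omega/\sin\omega)e^{\mathrm i\omega}$ satisfies $vz=e^z$. So $h(y)=\operatorname{Im}e^{zy}=e^{\theta y}\sin\omega y$ satisfies

$$v\,h'(y)=h(y+1).$$

In particular, $h$ increases on $[0,D-1]$ and decreases on $[D-1,D]$. Let $w=h/h(D-1)$ on $[0,D-1]$, extended by $0$ to the left and by $1$ to the right.

For $0<y<D-1$ we have $vw'(y)=h(y+1)/h(D-1)\le w(y+1)$, with equality if $y\le D-2$. On the same interval, $w'/w=\theta+\omega\cot\omega y\le1+1/y$. Outside $[0,D-1]$ we have $w'=0$. This proves (a) and (b).

Finally, $\sin(\omega(D-1))=\sin\omega$, so $w(1)=e^{-\theta(D-2)}$. Also $\sin(\omega(D-2))=\sin2\omega\ge\sin\omega$. This proves (c). ∎

## 3. The upper bound

**Proposition 2.** *For all $p\in(0,1]$ and $D\ge3$,*

$$C(p)\le p\,v(D)+e^{-\theta(D-3)}.$$

*Proof.* Put $c=pv$. For $y\ge1$, let $u_n(y)$ be the probability that there is a path $i_k\to\dots\to i_1\to i_0=n$, with $k\ge0$, along which the numbers

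$$y+j-c(n-i_j),\qquad 0\le j\le k,$$

are all at least $1$, and the last one is at least $D-2$. We claim that

$$u_n(y)\le \frac{w(y)}{w(D-2)}.\tag{3}$$

We use induction on $n$. If $y\ge D-2$, the right side is at least $1$. Otherwise the path has a last edge $n-d\to n$, and $cd\le y$. The rest of the path realises the event defining $u_{n-d}(y+1-cd)$, which is independent of that edge. The union bound, the induction hypothesis, the monotonicity of $w$ and Lemma 1(a) give

$$w(D-2)\,u_n(y)\le p\sum_{1\le d\le y/c}w(y+1-cd)\le\frac1v\int_0^y w(s+1)\,ds=w(y).$$

For $n=1$ there is no such edge, and $u_1(y)=0$. This proves (3).

Now put $x_i=\ell_i-ci$ and $G_n=\max(D,x_1,\dots,x_n)$, with $G_0=D$. Call $n$ a *record* if $G_n>G_{n-1}$. Either $\ell_n=0$ or $\ell_n=\ell_i+1$ for some $i<n$, so $G_n\le G_{n-1}+1$. Therefore

$$L_n\le cn+G_n\le cn+D+\#\{\text{records in }[1,n]\}.\tag{4}$$

Suppose that $n$ is a record, and let $i_k\to\dots\to i_0=n$ be a longest path ending at $n$. Then $\ell_{i_j}=\ell_n-j$, so

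$$j-c(n-i_j)=x_n-x_{i_j}.$$

This is nonnegative for every $j$. For $j=k$ it exceeds $D$, since $x_n>D$ and $x_{i_k}<0$. By (3) and Lemma 1(c),

$$\mathbf P(n\text{ is a record})\le u_n(1)\le e^{-\theta(D-3)}.$$

Take expectations in (4), divide by $n$, and let $n\to\infty$. ∎

## 4. The lower bound

**Proposition 3.** *If $D\ge3$ and $9p\le\delta\le1/5$, then*

$$C(p)\ge(1-4\delta)\,p\,v(D)\left(1-\exp\Big(-\frac{\delta^2e^{-D}}{8p}\Big)\right).$$

*Proof.* Write $C=C(p)$, and put

$$c=(1-4\delta)pv,\qquad M=\lfloor\delta/(2p)\rfloor.$$

Then $3c\le\delta$ and $M\ge\delta/(4p)$. Integrating Lemma 1(a) and (b) over $[y-c,y]$, and using that $w$ is nondecreasing, we get

$$w(y)-w(y-c)\le(1-4\delta)\,p\,w(y+1)\qquad(y\in\mathbb R),\tag{5}$$

$$w(y-c)\ge(1-\delta)\,w(y)\qquad(y\ge1).\tag{6}$$

For $n\ge M$, let $R_n$ be the $M$-th largest of $\ell_1,\dots,\ell_n$, counted with multiplicity. Call $n$ *bad* if

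$$R_t<R_n+c(t-n)\quad\text{for all integers }t>n.$$

**Step 1: it suffices to show that bad times are rare.** We prove that

$$C\ge c\Big(1-\sup_{n\ge M}\mathbf P(n\text{ is bad})\Big).\tag{7}$$

We may assume that $C<c$. Since $R_t\le L_t$, almost surely the maxima $Q_n=\max_{t\ge n}(R_t-ct)$ exist and satisfy $\limsup Q_n/n\le C-c$.

If $n$ is not bad, then $Q_n=Q_{n+1}$. In every case $Q_n\le Q_{n+1}+c$, because $R_n\le R_{n+1}$. So $[M,n)$ contains at least $(Q_M-Q_n)/c$ bad times. The bad times therefore have lower density at least $1-C/c$ almost surely, and Fatou's lemma gives (7).

**Step 2: after a bad time, few vertices are active.** Fix $n\ge M$ and consider the line $b_t=R_n+c(t-n)$. *Mark* the first $M$ vertices $i\le n$ with $\ell_i\ge b_n$. Mark a later vertex $i>n$ if $\ell_i\ge b_i$. At time $t\ge n$, give each marked vertex $i\le t$ the *height*

$$y_i(t)=\ell_i+1-b_{t+1},$$

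and call it *active* if its height is positive. Let $\tau$ be the first time $t\ge n$ at which more than $2M$ vertices are active. We claim that $\tau=\infty$ if $n$ is bad.

Suppose that $n$ is bad. Then for each $t>n$, fewer than $M$ of the vertices $1,\dots,t$ have level at least $b_t$. It follows that no level contains more than $M$ marked vertices. Indeed, the $(M+1)$-th would be some $i>n$, and then $M+1$ of the vertices $1,\dots,i$ would have level $\ell_i\ge b_i$.

Among the vertices active at time $t$, fewer than $M$ have level at least $b_{t+1}$. The others have level in $(b_{t+1}-1,b_{t+1})$, so they share a single level and number at most $M$. This proves the claim.

**Step 3: a supermartingale.** Let $\mathcal F_t$ be generated by the graph on $\{1,\dots,t\}$. For $t\ge n$ put

$$Z_t=\sum_{i\le t\text{ marked}}w(y_i(t)),\qquad \lambda_t=\delta(1+p\delta)^{n-t},\qquad U_t=e^{-\lambda_tZ_t}.$$

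These are $\mathcal F_t$-measurable, and $\tau$ is a stopping time. We show that $U_{t\wedge\tau}$ is a supermartingale.

Work on the event $\{\tau>t\}$, and write $y_i=y_i(t)$, $\lambda=\lambda_{t+1}$ and

$$S=\sum_{i\text{ active at time }t}w(y_i+1)\ \ge\ Z_t.$$

Let $J\in[0,1]$ be the contribution of vertex $t+1$ to $Z_{t+1}$. All older heights drop by $c$, so (5) gives $Z_t-Z_{t+1}\le(1-4\delta)pS-J$. Since $\lambda_t=(1+p\delta)\lambda$ and $Z_t\le S$,

$$\lambda_tZ_t-\lambda Z_{t+1}\le(1-3\delta)\lambda pS-\lambda J.\tag{8}$$

If an active vertex $i$ is joined to $t+1$, then $\ell_{t+1}\ge\ell_i+1>b_{t+1}$. So $t+1$ is marked, and by (6),

$$J\ge w(y_i+1-c)\ge(1-\delta)\,w(y_i+1).$$

Given $\mathcal F_t$, the probability that $i$ is the *only* active vertex joined to $t+1$ is at least $p(1-p)^{2M}\ge p(1-\delta)$. These events are disjoint for different $i$, so

$$\mathbf E[J\mid\mathcal F_t]\ge(1-\delta)^2pS.$$

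We have $0\le\lambda J\le\delta$, and $e^{-x}\le1-(1-\delta)x$ on $[0,\delta]$. Hence

$$\mathbf E[e^{-\lambda J}\mid\mathcal F_t]\le1-(1-\delta)^3\lambda pS\le e^{-(1-3\delta)\lambda pS}.$$

Together with (8), this gives $\mathbf E[U_{t+1}\mid\mathcal F_t]\le U_t$ on $\{\tau>t\}$, as required.

**Conclusion.** On $\{\tau=\infty\}$ we have $Z_t\le2M$ and $\lambda_t\to0$, so $U_t\to1$. At time $n$, the $M$ marked vertices have height at least $1-c$. By (6) and Lemma 1(c),

$$Z_n\ge Mw(1-c)\ge\frac{\delta}{4p}\cdot\frac{e^{-D}}2.$$

Steps 2 and 3 and Fatou's lemma now give

$$\mathbf P(n\text{ is bad})\le\mathbf P(\tau=\infty)\le\mathbf E\,U_n\le\exp\Big(-\frac{\delta^2e^{-D}}{8p}\Big).$$

Insert this in (7). ∎

## 5. Proof of Theorem A

By (2), for each fixed real $a$,

$$v(\Lambda+a\log\Lambda)=e-\frac{\pi^2e}{2\Lambda^2}+a\pi^2e\,\frac{\log\Lambda}{\Lambda^3}+O(\Lambda^{-3}).$$

For the upper bound, take $D=\Lambda+3\log\Lambda$. Then $e^{-D}=p\Lambda^{-3}$, so Proposition 2 and (2) give

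$$C(p)/p\le v(D)+O(\Lambda^{-3}).$$

For the lower bound, take $D=\Lambda-7\log\Lambda$ and $\delta=\Lambda^{-3}$. Then $\delta^2e^{-D}/p=\Lambda$, so for small $p$ Proposition 3 gives

$$C(p)/p\ge(1-4\Lambda^{-3})(1-e^{-\Lambda/8})\,v(D)=v(D)-O(\Lambda^{-3}).$$

This proves Theorem A, and with it (1). ∎

## 6. The infinite-bin model and analyticity

We describe a configuration of the infinite-bin model [5] by the positions $x_1\ge x_2\ge\cdots$ of its balls in $\mathbb Z$, counted from the right. Any nonincreasing integer sequence is allowed. This covers all the admissible configurations of [10], since balls to the left of an infinite bin play no role.

The *front* is $x_1$. Move $k$ adds a ball at $x_k+1$. With $x_0=+\infty$, it is given by

$$(\Phi_kx)_j=\max\big(x_j,\ \min(x_{j-1},\,x_k+1)\big).\tag{9}$$

Start from $x$ and apply i.i.d. moves $\xi_1,\xi_2,\dots$ with an arbitrary law $\mu$ on the positive integers. Let $f_n$ be the front after $n$ moves.

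For a finite word $\alpha$ in the positive integers, let $|\alpha|$ be its length, and put

$$H(\alpha)=\sum_j(\alpha_j-1),\qquad W_\mu(\alpha)=\prod_j\mu(\{\alpha_j\}).$$

Let $\mathcal P_x$ be the set of nonempty words whose last move advances the front when the word is applied to $x$. Let $\varpi\alpha$ be $\alpha$ without its first letter, with $\varpi\emptyset=\emptyset$. Set

$$\varepsilon_x(\alpha)=\mathbf 1\{\alpha\in\mathcal P_x\}-\mathbf 1\{\varpi\alpha\in\mathcal P_x\}.$$

**Theorem B.**

*(i) Almost surely $f_n/n\to v_\mu$, where $v_\mu\in[0,1]$ depends only on $\mu$.*

*(ii) We have $v_\mu=\sum_\alpha\varepsilon_x(\alpha)W_\mu(\alpha)$ whenever the series converges absolutely. Summed by length in the Cesàro sense, the identity always holds.*

*(iii) The function $C$ is analytic on $(0,1]$. For $3/4\le p\le1$ we have $C(p)=\sum_{k\ge0}a_k(1-p)^k$, where*

$$a_k=\sum_{H(\alpha)\le k,\ |\alpha|\le k+1}\varepsilon_x(\alpha)(-1)^{k-H(\alpha)}\binom{|\alpha|}{k-H(\alpha)}.$$

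Parts (i) and (ii) are Theorems 1.1 and 1.2 of [10]. Part (iii) contains Theorem 1.3 of [10], which gives analyticity for $p>1/2$ and the expansion for $p>(3-\sqrt2)/2\approx0.79$.

Analyticity on $(0,1]$ was first proved in [11], using a two-sided stationary process and a different series; see also [6]. We show directly that the series in (ii) suffices. The proof uses the coupling and the renovation events of Foss and Konstantopoulos [5], as does [10], and we reprove both.

*Proof of (i).* Let $d(m,n)\in[0,n-m]$ be the front obtained by applying $\xi_{m+1},\dots,\xi_n$ to $(0,0,\dots)$. By (9), moves preserve the coordinatewise order and commute with translations. Every configuration lies below the constant sequence equal to its front. Hence $d(l,n)\le d(l,m)+d(m,n)$ for $l<m<n$. By Kingman's theorem, $d(0,n)/n$ converges almost surely to a constant $v_\mu\in[0,1]$.

Now apply the same moves to two configurations $x,x'$, and follow $\Delta=\max_{j\le K}|x_j-x'_j|$ for a fixed $K$. By (9), a move $k\le K$ does not increase $\Delta$. A move $k>K$ raises each of the first $K$ coordinates by $0$ or $1$, so it increases $\Delta$ by at most $1$. The law of large numbers gives

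$$\limsup_n\frac{|f_n-d(0,n)|}{n}\le\mu((K,\infty))\quad\text{a.s.}$$

Let $K\to\infty$. ∎

*Proof of (ii).* Let $r_n=\mathbf P((\xi_1,\dots,\xi_n)\in\mathcal P_x)$, with $r_0=0$. The words of length $n\ge1$ contribute $r_n-r_{n-1}$ to the series, so its partial sums by length are $r_n$. Their Cesàro means are $\mathbf E(f_n-f_0)/n$, which tend to $v_\mu$ by (i) and bounded convergence. ∎

*Proof of (iii).* List the vertices $1,\dots,n$ by decreasing level. Append infinitely many dummy vertices of level $-1$, each joined to $n+1$ independently with probability $p$. The first listed vertex joined to $n+1$ has a geometric rank, independent of the past, and its level is $\ell_{n+1}-1$. So the list of levels is an infinite-bin model with $\mu(\{k\})=p(1-p)^{k-1}$ and front $L_n$. By (ii),

$$C(p)=\sum_\alpha\varepsilon_x(\alpha)\,p^{|\alpha|}(1-p)^{H(\alpha)}\tag{10}$$

whenever this series converges absolutely.

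Call a word $\beta$ *triangular* if $\beta_j\le j$ for all $j$. Apply such a word to any configuration, translated to have front $0$. By induction, just before move $j$ the $j$ rightmost balls are the $j-1$ new balls, at positive positions determined by $\beta$, and one ball at $0$. So if $\beta$ is nonempty, whether its last move advances the front depends only on $\beta$. Consequently $\varepsilon_x(\alpha)=0$ whenever $\varpi\alpha$ ends in a nonempty triangular word.

Call a word a *block* if it is not triangular but all its proper prefixes are. Cutting blocks off from the left writes any word as a sequence of blocks followed by a triangular word, possibly empty. Therefore

$$\varepsilon_x(\alpha)\ne0\ \Longrightarrow\ \alpha\text{ is one letter followed by zero or more blocks.}\tag{11}$$

A block of length $k$ has last letter greater than $k$. So (11) also shows that $|\alpha|\le H(\alpha)+1$ whenever $\varepsilon_x(\alpha)\neq0$.

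Give each word the weight $a^{|\alpha|}s^{H(\alpha)}$, where $a>0$ and $0\le s<1$. The one-letter words have total weight $a/(1-s)$. Summing letter by letter, the blocks have total weight

$$B(a,s)=\sum_{k\ge1}\Big(\frac{as}{1-s}\Big)^k\prod_{j=1}^{k-1}(1-s^j).$$

This function is continuous on the region $as<1-s$. By (11),

$$B(a,s)<1\ \Longrightarrow\ \sum_\alpha|\varepsilon_x(\alpha)|\,a^{|\alpha|}s^{H(\alpha)}\le\frac{a}{(1-s)(1-B(a,s))}<\infty.\tag{12}$$

For $p\in(0,1]$ and $q=1-p$, the sum defining $B$ telescopes:

$$B(p,q)=1-\prod_{j\ge1}(1-q^j)<1.$$

Thus $B(p+\eta,q+\eta)<1$ for some small $\eta>0$. By (12), the series in (10), with a complex variable $z$ in place of $p$, converges absolutely and uniformly on $|z-p|\le\eta$. Hence $C$ is analytic at $p$.

Finally, $B(5/4,1/4)\le\sum_{k\ge1}(5/12)^k<1$. So for $q\le1/4$, (12) allows us to expand each $(1-q)^{|\alpha|}q^{H(\alpha)}$ in (10) and collect powers of $q$. Since only words with $|\alpha|\le H(\alpha)+1$ contribute, the coefficient of $q^k$ is $a_k$. ∎
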